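\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Sturmian CMV Matrices without the Trace Map]{Singular Continuous Spectrum for Sturmian CMV Matrices without the Trace Map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fillman's theorem that every Sturmian CMV matrix has purely singular continuous spectrum on a Cantor set of zero Lebesgue measure. The proof uses a single Gordon-type inequality twice. At the center of a repetition, it turns a bounded solution into a bound on traces. At the start of a repetition, it turns this bound into the absence of decaying solutions. No trace map dynamics, periodic approximation of the spectrum, or uniformity theorem for cocycles is needed. Eigenvalues are excluded from first principles, and the statement about Lebesgue measure requires in addition only the general theorems of Oseledets and Kotani.
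\end{abstract}

\maketitle

\section{Introduction}

Extended CMV matrices are the unitary counterparts of whole-line Jacobi matrices; see \cite{S2} for background. Let $\D$ be the open unit disk. A sequence $\alpha \in \D^\Z$ of \emph{Verblunsky coefficients} determines the unitary operator $\E = \LL\MM$ on $\ell^2(\Z)$, with
\[
\LL = \bigoplus_{n \text{ even}} \Theta(\alpha_n),
\quad
\MM = \bigoplus_{n \text{ odd}} \Theta(\alpha_n),
\quad
\Theta(\alpha_n) = \begin{pmatrix} \overline{\alpha_n} & \rho_n \\ \rho_n & -\alpha_n \end{pmatrix}.
\]
Here $\rho_n = (1-|\alpha_n|^2)^{1/2}$, and the block $\Theta(\alpha_n)$ occupies the coordinates $n$ and $n+1$. These matrices are banded, so they also act on arbitrary sequences.

For models of quasicrystals, the main tool for excluding eigenvalues is Gordon's observation that repetitions in the coefficients prevent solutions from decaying \cite{Gordon}; see the survey \cite{Dam}. The three-block form of the argument \cite{DP} is purely combinatorial, but it cannot reach every element of a minimal aperiodic subshift (see the discussion in \cite{HP}). The two-block form \cite{Suto87} asks for less repetition, at the price of a bound on traces of transfer matrices. That bound has traditionally come from a study of the escaping orbits of the trace map. We show that, for Sturmian sequences, the repetitions themselves provide it.

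\subsection{The Sturmian Model}

For an irrational \emph{frequency} $\theta \in (0,1)$ and a \emph{phase} $\varphi \in \R/\Z$, the associated \emph{Sturmian sequences} are
\begin{align*}
s_{\theta,\varphi}(n) & = \lfloor (n+1)\theta + \varphi \rfloor - \lfloor n\theta + \varphi \rfloor, \\
s'_{\theta,\varphi}(n) & = \lceil (n+1)\theta + \varphi \rceil - \lceil n\theta + \varphi \rceil .
\end{align*}
As $\varphi$ varies, they form a compact shift-invariant set $\Omega_\theta \subseteq \{0,1\}^\Z$. Given $\beta \neq \gamma$ in $\D$ and $\omega \in \Omega_\theta$, let $\E_\omega$ be the extended CMV matrix with $\alpha_n = \beta$ where $\omega_n = 0$ and $\alpha_n = \gamma$ where $\omega_n = 1$. Our purpose is to reprove \cite[Theorem~1.1]{F}.

\begin{theorem}[Fillman] \label{t:main}
Let $\beta \neq \gamma$ be points of $\D$, let $\theta \in (0,1)$ be irrational, and let $\omega \in \Omega_\theta$. The spectrum of $\E_\omega$ is a Cantor set of zero Lebesgue measure, and it is purely singular continuous.
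\end{theorem}

Ong \cite{O} had earlier treated almost every phase under a restriction on $\theta$, and the zero-measure statement is due to Damanik and Lenz \cite{DL07}. The Schr\"odinger analog is due to S\"ut\H{o} \cite{Suto87,Suto89}, Bellissard--Iochum--Scoppola--Testard \cite{BIST}, and Damanik--Killip--Lenz \cite{DKL}.

The proof in \cite{F} starts from the vanishing of the Lyapunov exponent on the spectrum, which \cite{DL07} deduces from the uniformity of cocycles over Boshernitzan subshifts. Growth estimates for escaping trace map orbits \cite{DGLQ} then give bounded traces, and the case analysis of \cite{DKL} locates squares for the two-block argument. The older route to bounded traces \cite{Suto87,BIST} combines an escape analysis with periodic approximation. A newer proof of uniformity \cite{GLNS} gives another approach to zero measure, but uniformity alone does not exclude eigenvalues. We use none of these results.

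\subsection{Gordon Lemmas for Sturmian Cocycles}

The core of the proof concerns two arbitrary matrices $T(0), T(1) \in \SL(2,\C)$. For a word $w = w_1 \cdots w_d$ over $\{0,1\}$, write $|w| = d$ and
\[
T(w) = T(w_d) \cdots T(w_1),
\qquad
\tau(w) = \tr T(w).
\]
Put $\Gamma = \max(\|T(0)\|,\|T(1)\|)$, and recall that $\|M^{-1}\| = \|M\|$ in $\SL(2,\C)$. A \emph{solution along} $\omega \in \{0,1\}^\Z$ is a map $\Phi : \Z \to \C^2$ with $\Phi(n+1) = T(\omega_n)\Phi(n)$ for all $n$. A nonzero solution vanishes nowhere.

\begin{theorem} \label{t:cocycle}
Suppose that there is a nonzero bounded solution along some element of $\Omega_\theta$. Then no nonzero solution along any element of $\Omega_\theta$ tends to zero at $+\infty$.
\end{theorem}

To state the inequality behind this theorem, write $w \approx w'$ if the words $w$ and $w'$ have equal length and agree except possibly in their last two letters. This is an equivalence relation, and $w \approx w'$ implies $pw \approx pw'$ for every word $p$. Let $\omega[m,n) = \omega_m \cdots \omega_{n-1}$. We say that $\omega$ \emph{reads $w$ at $t$} if $\omega[t,t+|w|) \approx w$. In that case $\omega$ also reads every prefix of $w$ at $t$.

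\begin{lemma}[Gordon Lemma for Almost Commuting Words] \label{l:gordon}
Let $w$ and $c$ be words with $wc \approx cw$ and $d = |w| \geq 2$, and suppose that $\omega$ reads $wcw$ at $t$. Then every solution $\Phi$ along $\omega$ satisfies
\begin{equation} \label{eq:gordon}
\|\Phi(m) - \tau(w)\Phi(m+d)\| \leq \Gamma^2 \|\Phi(m+2d-2)\|
\quad \text{for } t \leq m \leq t+|c|.
\end{equation}
\end{lemma}

The choice $m = -d$ will bound the traces, and the choice $m = 0$ will rule out decay.

\begin{remark}
Both uses of the Cayley--Hamilton theorem are classical: they are the two halves of the three-block argument \cite{DP,Dam}. Partitions into standard words were brought to this problem in \cite{DL99}, and Fricke's identity is the source of the invariant used in \cite{Suto87,BIST}. Step~3 below is a condensed form of the search for squares in \cite{DKL}. The ingredient that appears to be new is the derivation of the trace bounds in Steps~1 and~2, where repetitions centered at the origin are found in two partitions at the same scale.
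\end{remark}

Section~\ref{sec:gordon} contains the proofs of Lemma~\ref{l:gordon} and Theorem~\ref{t:cocycle}. Theorem~\ref{t:main} is deduced in Section~\ref{sec:cmv}.

\section{Proofs of the Gordon-Type Results} \label{sec:gordon}

\begin{proof}[Proof of Lemma~\ref{l:gordon}]
Since $d \geq 2$, the word $wc$ occurs exactly at $t$. At $t+d$, the sequence $\omega$ reads $cw \approx wc$. As $m \leq t + |c|$, it follows that
\[
\omega_{n+d} = \omega_n \quad \text{for } t \leq n < m+d-2.
\]
The equalities with $n < m$ show that $\omega[m,m+d)$ is a cyclic permutation of $w$, so $M = T(\omega[m,m+d))$ has trace $\tau(w)$. Those with $n \geq m$ show that
\[
M^2\Phi(m) = M\Phi(m+d) = T(\omega_{m+d-1})\,T(\omega_{m+d-2})\,\Phi(m+2d-2).
\]
Now apply the identity $I - \tau(w) M = -M^2$ to $\Phi(m)$.
\end{proof}

The next lemma is all that we need about Sturmian words. It is classical (compare \cite[Chapter~2]{Lo} and \cite{DL99}), and we include the proof.

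\begin{lemma} \label{l:words}
There are words $b_0, b_1, \ldots$, depending only on $\theta$, with $|b_k| \to \infty$, such that for each $k \geq 3$ the words $a = b_{k-1}$ and $b = b_k$ satisfy:
\begin{enumerate}
\item[(i)] $|a| \geq 2$, $a$ is a prefix of $b$, and $ab \approx ba$;
\item[(ii)] every $\omega \in \Omega_\theta$ is a concatenation of copies of $b$ and $ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_0 = \theta$ and write $1/\theta_{k-1} = \ell_k + \theta_k$ with $\ell_k$ a positive integer and $0 < \theta_k < 1$. Define
\[
b_0 = 0, \qquad b_1 = 0^{\ell_1 - 1}1, \qquad b_{k+1} = b_k^{\ell_{k+1}} b_{k-1}.
\]
The claims about lengths and prefixes are clear. We have $b_0b_1 \approx b_1b_0$, and inductively
\[
b_k b_{k+1} = b_k^{\ell_{k+1}}\, b_k b_{k-1} \approx b_k^{\ell_{k+1}}\, b_{k-1} b_k = b_{k+1} b_k .
\]

For (ii), note that the ones of $s_{\theta,\varphi}$ lie at the sites $n_j = \lceil (j-\varphi)/\theta \rceil - 1$, $j \in \Z$, and those of $s'_{\theta,\varphi}$ lie at $n_j = \lfloor (j-\varphi)/\theta \rfloor$. In both cases $n_{j+1} - n_j = \ell_1 + \omega'_j$ for some $\omega' \in \Omega_{\theta_1}$. Starting a block at each site $n_j - (\ell_1 - 1)$, we see that $\omega$ is a shift of the image of $\omega'$ under the substitution $0 \mapsto 0^{\ell_1-1}1$, $1 \mapsto 0^{\ell_1-1}10$. Apply the same fact to $\omega'$, and so on. By induction, $\omega$ is a shift of the image of an element of $\Omega_{\theta_k}$ under $0 \mapsto b_k$, $1 \mapsto b_k b_{k-1}$.
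\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cocycle}]
For $k \geq 3$, let $a$ and $b$ be as in Lemma~\ref{l:words}, and put
\[
x_k = \tau(a), \qquad y_k = \tau(b), \qquad z_k = \tau(ba).
\]
Each $\omega \in \Omega_\theta$ has a \emph{coarse} partition into blocks $b$ and $ba$. Splitting every $ba$ in two gives a \emph{fine} partition into blocks $a$ and $b$, in which each $a$ is followed by $b$. Since $ab \approx ba$ and $(ba)b \approx b(ba)$,
\begin{equation} \label{eq:commute}
wb \approx bw \quad \text{for } w \in \{a, b, ba\}.
\end{equation}
Two consecutive fine blocks spell $ab$, $ba$, or $bb$, and $bb$ begins with $ba$. Since $a$ and $b$ are prefixes of $ba$, we see that, in either partition,
\begin{equation} \label{eq:read}
\omega \text{ reads each of $a$, $b$, $ba$ at the first site of every block.}
\end{equation}

\smallskip
\noindent\emph{Step 1: Repetitions centered at the origin.}
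Let $\Phi$ be a nonzero bounded solution along $\omega \in \Omega_\theta$. In either partition of $\omega$, let $c$ be the block containing the site $0$. Let $w$ be the preceding block, with first site $t$ and length $d$. Then $wc \approx cw$, trivially if $w = c$ and by \eqref{eq:commute} otherwise. By \eqref{eq:read}, applied to the block after $c$, the sequence $\omega$ reads $wcw$ at $t$. As $t + d \leq 0 < t + d + |c|$, we may take $m = -d$ in \eqref{eq:gordon}, which gives
\[
|\tau(w)| \leq C := (1+\Gamma^2)\, \frac{\sup_n \|\Phi(n)\|}{\|\Phi(0)\|}.
\]
The fine and the coarse partition therefore yield, respectively,
\begin{equation} \label{eq:min}
\min(|x_k|,|y_k|) \leq C
\qquad \text{and} \qquad
\min(|y_k|,|z_k|) \leq C.
\end{equation}

\smallskip
\noindent\emph{Step 2: All three traces are bounded.}
Fricke's identity for the matrices $A = T(a)$ and $B = T(b)$ in $\SL(2,\C)$ states that
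\[
x_k^2 + y_k^2 + z_k^2 - x_k y_k z_k = 2 + \tr(ABA^{-1}B^{-1}).
\]
Write $ba = pe$ and $ab = pe'$ with $|e| = |e'| = 2$. Then
\[
ABA^{-1}B^{-1} = T(ba)T(ab)^{-1} = T(e)T(e')^{-1},
\]
and hence
\begin{equation} \label{eq:fricke}
|x_k^2 + y_k^2 + z_k^2 - x_k y_k z_k| \leq 2 + 2\Gamma^4 .
\end{equation}
The polynomial on the left is a monic quadratic in each variable, so a bound on two of the variables gives a bound on the third. By \eqref{eq:min}, for each $k$ either $|y_k| \leq C$, or both $|x_k| \leq C$ and $|z_k| \leq C$. Thus the sequence $y_k$ is bounded. So is $x_k = y_{k-1}$, and then so is $z_k$, by \eqref{eq:fricke} again. Let $K$ bound all three in modulus.

\smallskip
\noindent\emph{Step 3: Repetitions starting at the origin.}
Let $\Psi$ be a solution along any $\widetilde\omega \in \Omega_\theta$. In the fine partition of $\widetilde\omega$, let $t$ be the first site of the block containing $0$, so that $t \leq 0 < t + |b|$. Let $t'$ be the first site after $t$ at which a block $b$ begins, and put $w = \widetilde\omega[t,t')$ and $d = |w|$. Then $w \in \{a,b,ba\}$, and $\widetilde\omega$ reads $wbw$ at $t$ by \eqref{eq:read}. In view of \eqref{eq:commute}, we may use \eqref{eq:gordon} with $c = b$ and $m = 0$:
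\[
\|\Psi(0)\| \leq K \|\Psi(d)\| + \Gamma^2 \|\Psi(2d-2)\| .
\]
Here $d \geq |b_{k-1}| \to \infty$ as $k \to \infty$. So if $\Psi$ tends to zero at $+\infty$, then $\Psi(0) = 0$ and $\Psi$ vanishes identically.
\end{proof}

\section{Application: The Spectrum of a Sturmian CMV Matrix} \label{sec:cmv}

Given $\zeta \in \partial\D$, choose $\xi$ with $\xi^2 = \zeta$. We apply Theorem~\ref{t:cocycle} to the normalized Szeg\H{o} matrices $T(0) = \xi^{-1}S(\beta,\zeta)$ and $T(1) = \xi^{-1}S(\gamma,\zeta)$, where
\[
S(\alpha,\zeta) = \frac{1}{\sqrt{1-|\alpha|^2}} \begin{pmatrix} \zeta & -\overline\alpha \\ -\alpha\zeta & 1 \end{pmatrix}.
\]
Both $T(0)$ and $T(1)$ have determinant one. The following lemma is a one-step form of the relation, observed in \cite{DFLY} and used in \cite{F}, between the Szeg\H{o} recursion and that of Gesztesy and Zinchenko \cite{GZ}. In this form, odd and even lengths need no separate treatment.

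\begin{lemma} \label{l:szego}
Let $u \in \C^\Z$ satisfy $\E_\omega u = \zeta u$, and put $v = \xi^{-1}\MM u$. Then
\[
\Phi(n) =
\begin{cases}
(u_n, \xi v_n)^\top & n \text{ even}, \\
(v_n, \xi u_n)^\top & n \text{ odd}
\end{cases}
\]
is a solution along $\omega$. If $u$ is nonzero, bounded, or square-summable, then $\Phi$ has the same property.
\end{lemma}

\begin{proof}
We have $\MM u = \xi v$ and $\LL v = \xi u$. For odd $n$, the first equation says that $\Theta(\alpha_n)(u_n,u_{n+1})^\top = \xi (v_n,v_{n+1})^\top$. Solving for the entries at $n+1$ gives
\[
\rho_n u_{n+1} = \xi v_n - \overline{\alpha_n}\, u_n,
\qquad
\rho_n \xi v_{n+1} = -\alpha_n \xi v_n + u_n,
\]
that is, $\Phi(n+1) = \xi^{-1}S(\alpha_n,\zeta)\Phi(n)$. For even $n$, use the second equation and exchange $u$ and $v$. The last claim holds because $\|\Phi(n)\|^2 = |u_n|^2 + |v_n|^2$ and $\MM$ is a direct sum of unitary $2 \times 2$ blocks.
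\end{proof}

This already excludes eigenvalues: an eigenvector would produce a nonzero solution that is both bounded and decaying, contrary to Theorem~\ref{t:cocycle}. To treat the spectrum as a set, we need a bounded solution at each of its points. This is a standard fact (compare \cite{DFLY}) with a short direct proof.

\begin{lemma} \label{l:bounded}
If $\omega \in \Omega_\theta$ and $\zeta \in \sigma(\E_\omega)$, then $\E_{\widetilde\omega} u = \zeta u$ for some $\widetilde\omega \in \Omega_\theta$ and some nonzero $u \in \ell^\infty(\Z)$.
\end{lemma}

\begin{proof}
For $0 < r < 1$, let $R = (\E_\omega - r\zeta)^{-1}$. Write $N(X) = \sup_n \sum_m |X_{nm}|$. The matrices $\LL$ and $\MM$ are symmetric, so $\E_\omega^\top = \MM\E_\omega\MM^{-1}$ and $R^\top = \MM R \MM^{-1}$. Since $N(\MM^{\pm1}) \leq \sqrt2$, Schur's test gives
\[
(1-r)^{-2} = \|R\|^2 \leq N(R)\,N(R^\top) \leq 2N(R)^2 .
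\]
Hence there is a finitely supported $f$ with $\|f\|_\infty \leq 2(1-r)$ for which $u = Rf \in \ell^2(\Z)$ has $\|u\|_\infty = 1$. Then $\|(\E_\omega - \zeta)u\|_\infty \leq 3(1-r)$. Shift $u$ and $\omega$ by the same even integer so that $\max(|u_0|,|u_1|) = 1$. By compactness, the shifted pairs converge pointwise along a sequence $r \to 1$, and the limit is the desired pair.
\end{proof}

The sequence $s_{\theta,\varphi}$, with $\varphi$ uniformly distributed, is a stationary ergodic process. Its \emph{Lyapunov exponent} at $\zeta \in \partial\D$ is
\[
L(\zeta) = \lim_{n \to \infty} \frac1n \int_0^1 \log \big\| T\big(s_{\theta,\varphi}[0,n)\big) \big\| \, d\varphi \geq 0 .
\]
The unimodular factor $\xi^{-1}$ has no effect on $L$. We quote two general theorems, both of which also underlie \cite{DL07}.

\begin{itemize}
\item \emph{Oseledets' theorem} \cite{Os}. If a bounded stationary ergodic sequence $(A_n)$ in $\SL(2,\C)$ has positive Lyapunov exponent, then almost surely there is a nonzero vector $h$ such that $A_{n-1} \cdots A_0 h \to 0$ as $n \to +\infty$.
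\item \emph{Kotani's theorem for the unit circle} \cite[Theorem~10.11.4]{S2}. If a stationary ergodic sequence of Verblunsky coefficients is aperiodic and takes finitely many values, then the Lyapunov exponent of its Szeg\H{o} matrices is positive at Lebesgue almost every $\zeta \in \partial\D$.
\end{itemize}

We conclude by the usual passage from nondecay to zero measure; compare \cite{Suto89,BIST,Dam}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We saw after Lemma~\ref{l:szego} that $\E_\omega$ has no eigenvalues. Let $\zeta \in \sigma(\E_\omega)$. By Lemmas~\ref{l:bounded} and~\ref{l:szego}, the hypothesis of Theorem~\ref{t:cocycle} holds, so no nonzero solution along any $s_{\theta,\varphi}$ tends to zero at $+\infty$. Oseledets' theorem forces $L(\zeta) = 0$. The coefficients are aperiodic because $\beta \neq \gamma$ and $\theta$ is irrational, so Kotani's theorem shows that $\sigma(\E_\omega)$ has zero Lebesgue measure.

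It follows that $\E_\omega$ has no absolutely continuous part, and so its spectrum is purely singular continuous. Finally, $\sigma(\E_\omega)$ is nonempty and compact, and it contains no arc. It has no isolated point, since such a point would be an eigenvalue. It is therefore a Cantor set.
\end{proof}

\end{document}
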